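\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\Cycl}{\mathrm{Cycl}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title[A short proof of the non-geodesic majorization theorem]
{A short proof of Toyoda's\\ non-geodesic majorization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reshetnyak's majorization theorem, $\Cycl_n(\kappa)$ space,
$\CAT(\kappa)$ space, convex polygon}
\subjclass[2020]{Primary 53C23; Secondary 51F99, 52C25}

\begin{abstract}
Toyoda showed that in a metric space with Gromov's $\Cycl_4(\kappa)$
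condition, geodesic or not, every cycle of points (of length less than
$2\pi/\sqrt{\kappa}$ if $\kappa>0$) is majorized by a convex polygon in the
model plane of curvature $\kappa$. We give a short, self-contained proof for
all real $\kappa$. It minimizes the perimeter over a family of polygons in
the model plane, and tests a minimizer against one reflection and one
rotation. It needs no induction on the number of points, no gluing of
spaces, and no form of Alexandrov's lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

Gromov \cite{Gr} asked which metric spaces embed isometrically into
$\CAT(\kappa)$ spaces, and introduced a sequence of necessary conditions
$\Cycl_n(\kappa)$, $n\geq4$. Their necessity follows from Reshetnyak's
majorization theorem \cite{R}. Toyoda \cite{T} discovered that the first of
them already yields a majorization theorem for cycles with any number of
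points, even in a space without geodesics. The purpose of this paper is to
give a simple proof of his theorem.

Let $M_\kappa^2$ be the model plane of constant curvature
$\kappa\in\mathbb{R}$. Its diameter $D_\kappa$ is $\pi/\sqrt{\kappa}$ for
$\kappa>0$ and $\infty$ otherwise. We write $|ab|$ for the distance between
$a,b\in M_\kappa^2$. When $|ab|<D_\kappa$, we write $[a,b]$ for the segment
joining them, and $(a,b)$ for this segment without its endpoints. An
\emph{$n$-gon} in a metric space $(X,d_X)$ is a family
$x=(x_i)_{i\in\mathbb{Z}/n\mathbb{Z}}$ of points of $X$, not necessarily
distinct. Its \emph{perimeter} is $\per(x)=\sum_i d_X(x_i,x_{i+1})$.

\begin{definition}[Gromov \cite{Gr}, as formulated in \cite{T}]\label{Cycl-def}
Let $n\geq4$. A metric space $X$ is \emph{$\Cycl_n(\kappa)$} if to each
$n$-gon $x$ in $X$ with $\per(x)<2D_\kappa$ there corresponds an $n$-gon $g$
in $M_\kappa^2$ with
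\[
|g_ig_{i+1}|\leq d_X(x_i,x_{i+1}),\qquad |g_ig_j|\geq d_X(x_i,x_j)
\]
for all $i$ and all $j\neq i\pm1$.
\end{definition}

A geodesic space is $\Cycl_4(\kappa)$ exactly when it is $\CAT(\kappa)$
\cite{Gr}. In contrast, Lebedeva found a six-point $\Cycl_4(0)$ space that
embeds isometrically into no $\CAT(0)$ space (see \cite[\S7.2]{AKP}). So the
following theorem cannot be obtained by embedding $X$ and applying
Reshetnyak's theorem.

\begin{theorem}[Toyoda \cite{T}]\label{main-th}
Let $\kappa\in\mathbb{R}$ and $n\geq3$, and let $x$ be an $n$-gon with
$\per(x)<2D_\kappa$ in a $\Cycl_4(\kappa)$ space $X$. Then some $n$-gon $g$
in $M_\kappa^2$ has both of the following properties.
\begin{enumerate}
\item[$(1)$] $|g_ig_{i+1}|=d_X(x_i,x_{i+1})$ and
$|g_ig_j|\geq d_X(x_i,x_j)$ for all $i,j$.
\item[$(2)$] $[g_i,g_j]\cap[g_{i-1},g_{i+1}]\neq\emptyset$ whenever
$i\neq j$.
\end{enumerate}
\end{theorem}

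Property $(2)$ expresses convexity in a form that allows $g$ to degenerate.
The statement in \cite{T} also assumes $x_i\neq x_{i+1}$ for all $i$. We do
not need this assumption, so the other main result of \cite{T} follows at
once.

\begin{theorem}[Toyoda \cite{T}]\label{Cycl-th}
For every $\kappa\in\mathbb{R}$ and every $n\geq5$, the $\Cycl_4(\kappa)$
condition implies the $\Cycl_n(\kappa)$ condition.
\end{theorem}

\subsection{Toyoda's proof}
The only earlier proof of Theorem \ref{main-th} known to us is Toyoda's. It
adapts Ballmann's proof \cite{B} of Reshetnyak's theorem and proceeds by
induction on $n$. A triangle is attached to the polygon already constructed.
If convexity is lost, the two pieces are made into a $\CAT(\kappa)$ space by
Reshetnyak's gluing theorem, and the inductive hypothesis is applied again in
that space. Distances across the seam are controlled by a four-point
comparison lemma. In the arXiv version of \cite{T}, this lemma is derived
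from two generalizations of Alexandrov's lemma, which in turn rest on a
detailed study of angles in $M_\kappa^2$.

\subsection{Outline of the proof of Theorem \ref{main-th}}
We keep all $n$ vertices in $M_\kappa^2$ throughout. We begin with a polygon
that is too large, and shrink it.

\begin{definition}\label{majorant-def}
Let $x$ be an $n$-gon in $X$, put $d_{ij}=d_X(x_i,x_j)$, and let $t>0$. An
$n$-gon $p$ in $M_\kappa^2$ is a \emph{$t$-majorant} of $x$ if
$\per(p)<2D_\kappa$ and
\[
|p_ip_j|\geq d_{ij}+2t\quad\text{for all }i\neq j,\qquad
|p_ip_{i+1}|\leq d_{i,i+1}+3t\quad\text{for all }i.
\]
A pair $\{i,j\}$ of distinct indices is \emph{tight} if
$|p_ip_j|=d_{ij}+2t$.
\end{definition}

\begin{proposition}\label{shrink-prop}
Let $X$ and $x$ be as in Theorem \ref{main-th}, and let $t>0$. If $x$ has a
$t$-majorant, then it has a convex $t$-majorant for which every pair
$\{i,i+1\}$ is tight.
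\end{proposition}

Such a polygon is also a $(2t/3)$-majorant. Hence we can repeat the
proposition and obtain $g$ as a limit. All that matters about the constant
$3$ is that $2<3<4$. The first inequality makes $t$ decrease, and the second
prevents a vertex from lying on a side, which removes the degenerate cases.

To prove the proposition, we take a $t$-majorant of least perimeter whose
vertices are as spread out as possible. It is convex, since otherwise a
reflection would spread it further. Its tight diagonals do not cross. So if
one of its sides were not tight, we could shorten that side by bending the
polygon at a suitable vertex. The claim about tight diagonals comes from the
following lemma, which is our only use of the $\Cycl_4(\kappa)$ condition.

\begin{lemma}\label{four-lemma}
Let $y$ be a $4$-gon with $\per(y)<2D_\kappa$ in a $\Cycl_4(\kappa)$ space
$X$. Let $a$ be a $4$-gon in $M_\kappa^2$ with
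\[
|a_1a_3|=d_X(y_1,y_3),\quad |a_2a_4|=d_X(y_2,y_4),\quad
(a_1,a_3)\cap(a_2,a_4)\neq\emptyset .
\]
Then $|a_ia_{i+1}|\leq d_X(y_i,y_{i+1})$ for at least one $i$.
\end{lemma}

\subsection{Related ideas}
Lemma \ref{four-lemma} is a weak variant of Toyoda's four-point comparison;
we prove it directly from Definition \ref{Cycl-def}. For $\kappa=0$ the
computation is the familiar one behind the $\boxtimes$-inequalities of Gromov
\cite{Gr} and Sturm \cite{St}. It is also the stress argument for a
quadrilateral with cables as sides and struts as diagonals (see Connelly
\cite{C}). Lebedeva and Petrunin \cite{LP} exclude crossing diagonals in a
similar way in their study of five-point spaces. Reflecting an arc of a
polygon in a supporting line is the classical Erd\H{o}s--Nagy flip; see
\cite{DGOT} for its history and for non-simple polygons that never double
back. Stretching a Euclidean curve to a convex one with no shorter chords is
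the subject of Sallee's paper \cite{Sa}. What we add is the extremal problem
for $t$-majorants, and the observation that its solution can be bent unless
all its sides are tight.

\subsection{Organization of the paper}
Section \ref{prelim-sec} collects elementary facts about $M_\kappa^2$. Lemma
\ref{four-lemma} is proved in Section \ref{four-sec}, Proposition
\ref{shrink-prop} in Section \ref{shrink-sec}, and the two theorems in
Section \ref{main-sec}.

\section{Preliminaries}\label{prelim-sec}

After rescaling the metrics, we may and do assume that
$\kappa\in\{-1,0,1\}$.

\subsection{The geometry of $M_\kappa^2$}
We use the standard models (see \cite[Chapter I.2]{BH}). Thus
$M_0^2=\mathbb{R}^2$, and $M_1^2$ is the unit sphere in $\mathbb{R}^3$, on
which $\langle a,b\rangle=\cos|ab|$. The plane $M_{-1}^2$ is the upper sheet
of the hyperboloid $\langle a,a\rangle=1$ for the form of signature
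$(+,-,-)$, on which $\langle a,b\rangle=\cosh|ab|$. In each model, a point of
$(a,b)$ has the form $\lambda a+\mu b$ with $\lambda,\mu>0$, where
$\lambda+\mu=1$ if $\kappa=0$. A \emph{line} is a complete geodesic, which is
a great circle if $\kappa=1$. We need two metric facts.

\begin{enumerate}
\item[(M1)] If two sides of a triangle have fixed lengths in $(0,D_\kappa)$,
then the length of the third is a strictly increasing function of the angle
between them.
\item[(M2)] If $a$ and $b$ lie in the same open half-plane bounded by a line
$\ell$, and $b'$ is the mirror image of $b$ in $\ell$, then $|ab'|>|ab|$.
\end{enumerate}

The first follows from the law of cosines. For the second, a shortest path
from $a$ to $b'$ meets $\ell$ at a point $z\notin[a,b]$, so
$|ab'|=|az|+|zb|>|ab|$.

\subsection{Polygons in $M_\kappa^2$}
Let $p$ be an $n$-gon in $M_\kappa^2$ with $\per(p)<2D_\kappa$. If
$\kappa=1$, then $p$ lies in an open hemisphere, by the following well-known
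argument (compare \cite{H}). Let $a$ and $b$ divide the closed curve formed
by the sides $[p_i,p_{i+1}]$ into two arcs of equal length. Every point $z$
of the curve satisfies $|za|+|zb|<\pi$, and hence
$\langle z,a+b\rangle=\cos|za|+\cos|zb|>0$.

Central projection maps an open hemisphere onto a Euclidean plane and the
hyperboloid onto an open disc, and it takes segments to segments. So for every
$\kappa$, questions of incidence and convexity concerning $p$ are Euclidean
questions.

We call $p$ \emph{convex} if its vertices are distinct, their convex hull $K$
has interior points, and the sides of $p$, taken in order, trace $\partial K$
exactly once. Angles equal to $\pi$ are allowed. If $p$ is convex, then
\begin{equation}\label{cross-eq}
[p_i,p_k]\cap[p_j,p_l]\neq\emptyset
\quad\text{for distinct $i,j,k,l$ in this cyclic order.}
\end{equation}
Indeed, if $[p_i,p_k]\subseteq\partial K$, then this segment is one of the
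two boundary arcs between its endpoints, so it contains $p_j$ or $p_l$.
Otherwise the line through $p_i$ and $p_k$ separates $p_j$ from $p_l$ and
meets $K$ only in $[p_i,p_k]$.

\section{Proof of Lemma \ref{four-lemma}}\label{four-sec}

\begin{proof}[Proof of Lemma \ref{four-lemma}]
Suppose that the conclusion fails. Then the $\Cycl_4(\kappa)$ condition,
applied to $y$, gives a $4$-gon $b$ in $M_\kappa^2$ with
\begin{equation}\label{ab-eq}
|b_ib_{i+1}|<|a_ia_{i+1}|,\qquad |b_ib_{i+2}|\geq|a_ia_{i+2}|
\qquad\text{for all }i.
\end{equation}
Write a common point of $(a_1,a_3)$ and $(a_2,a_4)$ as
\[
o=\lambda_1a_1+\lambda_3a_3=\lambda_2a_2+\lambda_4a_4,\qquad \lambda_i>0,
\]
with $\lambda_1+\lambda_3=\lambda_2+\lambda_4=1$ if $\kappa=0$. Put
\[
u=\lambda_1b_1+\lambda_3b_3,\qquad v=\lambda_2b_2+\lambda_4b_4 .
\]

\textsc{Case 1}: $\kappa=0$. Expanding the squares gives
\begin{equation}\label{form-eq}
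\|u-v\|^2=\sum_{i}\lambda_i\lambda_{i+1}|b_ib_{i+1}|^2
-\lambda_1\lambda_3|b_1b_3|^2-\lambda_2\lambda_4|b_2b_4|^2 .
\end{equation}
With $a$ in place of $b$, the right-hand side equals $\|o-o\|^2=0$. Hence
\eqref{ab-eq} gives $\|u-v\|^2<0$, which is absurd.

\textsc{Case 2}: $\kappa=1$. We expand the products bilinearly. Since $\cos$
is strictly decreasing on $[0,\pi]$, \eqref{ab-eq} gives
\[
\langle u,u\rangle\leq\langle o,o\rangle,\qquad
\langle v,v\rangle\leq\langle o,o\rangle,\qquad
\langle u,v\rangle>\langle o,o\rangle .
\]
This contradicts the Cauchy--Schwarz inequality.

\textsc{Case 3}: $\kappa=-1$. Since $\cosh$ is strictly increasing on
$[0,\infty)$ and $\langle o,o\rangle=1$, the same expansion gives
$\langle u,u\rangle\geq1$, $\langle v,v\rangle\geq1$ and
$\langle u,v\rangle<1$. The first coordinates of $u$ and $v$ are positive, so
$u=ru'$ and $v=sv'$ with $u',v'\in M_{-1}^2$ and $r,s\geq1$. But then
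$\langle u,v\rangle=rs\cosh|u'v'|\geq1$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{shrink-prop}}\label{shrink-sec}

\begin{proof}[Proof of Proposition \ref{shrink-prop}]
We represent the indices by $1,\dots,n$. Among the $t$-majorants of $x$ of
least perimeter, let $p$ be one that maximizes $\sum_{i<j}|p_ip_j|$. Both
extrema are attained. Indeed, it suffices to consider $t$-majorants whose
first vertex is a fixed point and whose perimeter is at most that of a given
$t$-majorant, and these form a compact set.

The vertices of $p$ are distinct because $t>0$. Call a pair $\{i,j\}$, or the
segment $[p_i,p_j]$, a \emph{bar} if it is a side of $p$ or is tight. If
$\{i,j\}$ is a bar and $k\neq i,j$, then
\[
|p_ip_k|+|p_kp_j|\geq d_{ik}+d_{kj}+4t>d_{ij}+3t\geq|p_ip_j| .
\]
Therefore
\begin{equation}\label{bar-eq}
\text{a bar contains no vertex of $p$ other than its endpoints.}
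\end{equation}
In particular, a path of distinct bars that runs along a line cannot turn
back, since at a turning point one bar would contain the other. It follows
that
\begin{equation}\label{cycle-eq}
\text{no cycle of three or more bars lies in a line.}
\end{equation}

\textsc{Step 1}: \emph{The polygon $p$ is convex.}
By \eqref{cycle-eq}, the convex hull $K$ of the vertices has interior points.
Let $[p_i,p_j]$ be an edge of $K$, that is, the segment between two
consecutive extreme points, and let $\ell$ be the line containing it. The
indices $i$ and $j$ divide $p$ into two arcs.

Suppose that each arc has a vertex off $\ell$, and reflect one arc in $\ell$.
Distances within each arc are unchanged, and so are all side lengths. Since
$\ell$ supports $K$, (M2) shows that no distance between vertices of
different arcs decreases, and that at least one increases. We obtain a
$t$-majorant with the same perimeter and a larger sum of distances, contrary
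to the choice of $p$.

So one of the arcs lies in $\ell$. As it cannot turn back, it traces
$[p_i,p_j]$ exactly once. Joining these arcs, one for each edge of $K$, we get
a closed path along sides of $p$ that traces $\partial K$ exactly once. Its
indices form a cycle in the cycle graph on $\mathbb{Z}/n\mathbb{Z}$, and the
only such cycle is the whole graph. Thus $p$ is convex.

\textsc{Step 2}: \emph{There are no tight pairs $\{i,k\}$ and $\{j,l\}$ with
$i<j<k<l$.}
Suppose that there are, and consider the $4$-gons
\[
(q_1,q_2,q_3,q_4)=(p_i,p_j,p_k,p_l),\qquad
(y_1,y_2,y_3,y_4)=(x_i,x_j,x_k,x_l).
\]
By \eqref{cross-eq}, the bars $[q_1,q_3]$ and $[q_2,q_4]$ have a common point
$o$. By \eqref{bar-eq}, neither contains an endpoint of the other. Hence $o$
is interior to both, they lie on different lines, and the four triangles
$oq_mq_{m+1}$ are non-degenerate. Consequently
\begin{align*}
2|oq_1|+|q_2q_4|
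&=(|q_1o|+|oq_2|)+(|q_1o|+|oq_4|)\\
&>|q_1q_2|+|q_1q_4|\geq d_X(y_2,y_4)+4t=|q_2q_4|+2t .
\end{align*}
Thus $|oq_1|>t$, and by symmetry $|oq_m|>t$ for every $m$. Let
$a_m\in(o,q_m)$ be the point at distance $t$ from $q_m$. Then
$o\in(a_1,a_3)\cap(a_2,a_4)$, and for every $m$ we have
\begin{align*}
|a_ma_{m+2}|&=|q_mq_{m+2}|-2t=d_X(y_m,y_{m+2}),\\
|a_ma_{m+1}|&>|q_mq_{m+1}|-2t\geq d_X(y_m,y_{m+1}).
\end{align*}
The triangle inequality in the second line is strict because
$a_m\notin[q_m,q_{m+1}]$. Since $\per(y)\leq\per(x)<2D_\kappa$, this
contradicts Lemma \ref{four-lemma}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0)--(-1,1.2)--(-0.6,2.6)--(1.4,3.4)--(3.4,2.7)--(4,1.3)--(3,0);
\draw[very thick] (0,0)--(1.4,3.4)--(4,1.3)--(3,0);
\draw[dashed] (0,0)--(3,0);
\foreach \x/\y in {0/0,-1/1.2,-0.6/2.6,1.4/3.4,3.4/2.7,4/1.3,3/0}
  \fill (\x,\y) circle [radius=0.07];
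\node[below left] at (0,0) {$p_1$};
\node[below right] at (3,0) {$p_n$};
\node[above] at (1.4,3.4) {$p_k$};
\end{tikzpicture}
\caption{The chain of bars in \textsc{Step 3}.}\label{hinge-fig}
\end{figure}

\textsc{Step 3}: \emph{Every side is tight.}
Suppose not. After a cyclic relabeling, $\{1,n\}$ is not tight. Consider the
chains
\[
1=k_0<k_1<\dots<k_m=n
\]
in which every $\{k_r,k_{r+1}\}$ is a bar different from $\{1,n\}$. One such
chain is $1,2,\dots,n$. Fix one with the fewest terms (see Figure
\ref{hinge-fig}). Together with $\{1,n\}$ it forms a cycle of at least three
bars. So by \eqref{cycle-eq}, it has a term $k$ such that $p_k$ is not on the
line through $p_1$ and $p_n$.

We claim that no pair $\{i,j\}$ with $i<k<j$ is tight. Suppose that one is.
If $i$ were not a term of the chain, we would have $k_r<i<k_{r+1}\leq k<j$
for some $r$. The bar $\{k_r,k_{r+1}\}$ would not be a side, so it would be
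tight, contrary to \textsc{Step 2}. Hence $i$ is a term of the chain, and by
symmetry so is $j$. The pair $\{i,j\}$, being tight, is a bar different from
$\{1,n\}$. Deleting the terms between $i$ and $j$ therefore gives a shorter
chain. This contradiction proves the claim.

Now keep $p_1,\dots,p_k$ fixed, and rotate $p_{k+1},\dots,p_n$ about $p_k$ in
the direction that decreases the angle $\angle p_1p_kp_n\in(0,\pi)$. Only the
distances $|p_ip_j|$ with $i<k<j$ can change. By the claim, they remain
greater than $d_{ij}+2t$ if the rotation is small. The only side among these
pairs is $\{1,n\}$, and it becomes shorter by (M1). We obtain a $t$-majorant
of smaller perimeter, contrary to the choice of $p$.
\end{proof}

\section{Proofs of Theorem \ref{main-th} and Theorem \ref{Cycl-th}}
\label{main-sec}

\begin{proof}[Proof of Theorem \ref{main-th}]
We first find a $t$-majorant of $x$ for some $t>0$.

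If $\kappa\leq0$, choose $t>\max_{i,j}d_{ij}$ and take a regular $n$-gon with
sides of length $3t$. By (M1), applied at its center, any two of its vertices
are at distance at least $3t>d_{ij}+2t$. So it is a $t$-majorant.

If $\kappa=1$, define $t>0$ by $\per(x)+\frac52nt=2\pi$. Place
$p_1,\dots,p_n$ in order around the equator, so that the arc from $p_i$ to
$p_{i+1}$ has length $d_{i,i+1}+\frac52t$. For $i\neq j$, both arcs between
$p_i$ and $p_j$ have length at least $d_{ij}+\frac52t$, by the triangle
inequality in $X$. Hence
\[
|p_ip_j|>d_{ij}+2t,\qquad |p_ip_{i+1}|<d_{i,i+1}+3t .
\]
These strict inequalities persist when we move the points along meridians to
a nearby parallel. That parallel is shorter than $2\pi$, so the resulting
polygon has perimeter less than $2\pi$ and is a $t$-majorant.

Put $t_m=(2/3)^mt$ for $m\geq0$. Since $2t_m=3t_{m+1}$, a $t_m$-majorant
whose sides are all tight is a $t_{m+1}$-majorant. Repeated use of
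Proposition \ref{shrink-prop} therefore gives convex $n$-gons $p^m$ with
\[
|p^m_ip^m_{i+1}|=d_{i,i+1}+2t_m,\qquad |p^m_ip^m_j|\geq d_{ij}
\qquad\text{for all }i,j.
\]
After applying isometries and passing to a subsequence, we may assume that
$p^m$ converges to an $n$-gon $g$. This $n$-gon satisfies $(1)$. In
particular, all distances between its vertices are at most
$\per(x)/2<D_\kappa$.

Property $(2)$ is trivial for $j=i\pm1$. For any other $j\neq i$,
\eqref{cross-eq} provides points
$o_m\in[p^m_i,p^m_j]\cap[p^m_{i-1},p^m_{i+1}]$. When $|ab|<D_\kappa$, the
condition $o\in[a,b]$ is equivalent to the equation $|ao|+|ob|=|ab|$, which
passes to limits. So any accumulation point of the bounded sequence $(o_m)$
lies in $[g_i,g_j]\cap[g_{i-1},g_{i+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cycl-th}]
Property $(1)$ in Theorem \ref{main-th} includes the inequalities required in
Definition \ref{Cycl-def}.
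\end{proof}

\begin{remark}
The $\boxtimes$-inequalities for a metric space $X$ say that the right-hand
side of \eqref{form-eq}, computed from the distances of any $4$-gon in $X$,
is nonnegative for all $\lambda_i\geq0$ with
$\lambda_1+\lambda_3=\lambda_2+\lambda_4=1$. They give the conclusion of
Lemma \ref{four-lemma} for $\kappa=0$ directly, by \textsc{Case 1} of its
proof with $y$ in place of $b$. Our argument therefore also shows that they
imply $\Cycl_n(0)$ for all $n\geq4$, without appealing to their equivalence
with $\Cycl_4(0)$ (see \cite{Gr,T}).
\end{remark}

\end{document}
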